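\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{tikz}

\title{A short proof for the circular flow number of Goldberg snarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\let\epsilon=\varepsilon
\let\phi=\varphi

\begin{document}

\maketitle

\begin{abstract}
The \emph{circular flow number} of a bridgeless graph is the least $r$ for which some orientation of the graph carries a flow with all values in $[1,r-1]$. Luko\v{t}ka proved that for the Goldberg snark $G_{2k+1}$ this number is $4+1/(k+1)$, as conjectured by Goedgebeur, Mattiolo, and Mazzuoccolo. We give a short self-contained proof. The lower bound is an alternating sum of inequalities, each concerning a single block of seven vertices.
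\end{abstract}

\section{Introduction}

Let $G$ be a bridgeless graph. Orient its edges and give each a real value in $[1,r-1]$. If inflow equals outflow at every vertex, the result is a \emph{circular nowhere-zero $r$-flow}, or an \emph{$r$-flow} for short. The \emph{circular flow number} $\phi(G)$, introduced by Goddyn, Tarsi, and Zhang \cite{gtz}, is the infimum of the numbers $r$ for which $G$ has an $r$-flow.

A bridgeless cubic graph with no $3$-edge-colouring is a \emph{snark}. Among bridgeless cubic graphs, the snarks are exactly those with $\phi(G)>4$, and Tutte's $5$-flow Conjecture predicts that they all satisfy $\phi(G)\le 5$. Exact values are known for some classical families: $4+1/k$ for the Isaacs snark on $8k+4$ vertices \cite{steffen,ls}, and $9/2$ for the generalised Blanu\v{s}a snarks \cite{blanusa}.

For $k\ge 1$, the \emph{Goldberg snark} $G_{2k+1}$ \cite{goldberg} has eight vertices $a_i,b_i,\dots,h_i$ and twelve edges
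\[
a_ib_i,\ a_ie_i,\ b_ic_i,\ c_id_i,\ d_ie_i,\ c_if_i,\ e_ig_i,\ f_ig_i,\ d_ih_i,\ b_ia_{i+1},\ g_if_{i+1},\ h_ih_{i+1}
\]
for each $i\in\mathbb{Z}_{2k+1}$ (see Figure~\ref{fig}). Contracting the circuit $h_0h_1\dots h_{2k}$ to one vertex $h$ gives the \emph{reduced Goldberg graph} $H_{2k+1}$. Goedgebeur, Mattiolo, and Mazzuoccolo \cite{gmm} constructed a $(4+1/(k+1))$-flow on $G_{2k+1}$ and conjectured that it is optimal. Luko\v{t}ka \cite{lukotka} confirmed this by proving the matching lower bound for $H_{2k+1}$.

\begin{theorem}[\cite{gmm,lukotka}]\label{main}
For every $k\ge 1$ we have $\phi(G_{2k+1})=\phi(H_{2k+1})=4+1/(k+1)$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,v/.style={circle,draw,inner sep=1pt,minimum size=16pt}]
\node[v] (a) at (0,2) {$a_i$};   \node[v] (b) at (4,2) {$b_i$};
\node[v] (e) at (0.7,1.1) {$e_i$}; \node[v] (d) at (2,1.1) {$d_i$};
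\node[v] (c) at (3.3,1.1) {$c_i$};
\node[v] (f) at (0,0) {$f_i$};   \node[v] (g) at (4,0) {$g_i$};
\node[v] (h) at (2,2.8) {$h_i$};
\draw (a)--(b) (a)--(e) (b)--(c) (c)--(d) (d)--(e) (c)--(f) (e)--(g) (f)--(g) (d)--(h);
\draw (a)--(-1,2) node[left] {$b_{i-1}$};
\draw (f)--(-1,0) node[left] {$g_{i-1}$};
\draw (h)--(-1,2.8) node[left] {$h_{i-1}$};
\draw (b)--(5,2) node[right] {$a_{i+1}$};
\draw (g)--(5,0) node[right] {$f_{i+1}$};
\draw (h)--(5,2.8) node[right] {$h_{i+1}$};
\end{tikzpicture}
\caption{One segment of $G_{2k+1}$.}\label{fig}
\end{figure}

The proof in \cite{lukotka} takes an extremal edge-cut for an optimal balanced valuation, sorts the blocks of the graph into more than thirty types according to how they meet the cut, and bounds the size of the cut by discharging. We work with the flow itself and need none of these steps. Given a $(4+\epsilon)$-flow with $0\le\epsilon<1$, we attach a number $t_i\in[0,1]$ to each pair of edges joining two consecutive blocks, and show that
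\[
1\le t_i+t_{i+1}\le 1+\epsilon
\]
for all $i$ and that some $t_i$ equals $1$. One trip around the odd ring of blocks then gives $(k+1)\epsilon\ge1$.

This is a quantitative form of the usual argument that Goldberg snarks are not $3$-edge-colourable, in which pairs of equal colours must alternate with pairs of distinct colours (see \cite[Claim~1]{lukotka}). The total flow through fragments of the Petersen graph has been used for lower bounds before, for example in \cite{emt5,ms}. The new ingredient is the estimate $t_i+t_{i+1}\le1+\epsilon$. For completeness we also write down a flow attaining the upper bound of \cite{gmm}, so the proof relies on no outside result.

\section{Balanced valuations}

We need only the easy direction of Jaeger's correspondence between flows and balanced valuations \cite{jaeger}, in a form that retains the values on the edges. Throughout this section a simple graph carries a fixed $r$-flow, where
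\[
r=4+\epsilon,\qquad 0\le\epsilon<1,\qquad \delta=\epsilon/2 .
\]
Let $\beta(v)$ be the indegree of $v$ minus its outdegree, and put $\beta(S)=\sum_{v\in S}\beta(v)$. We centre the flow values at zero: if an edge is directed from $u$ to $v$ and has value $x$, set
\[
\psi(u,v)=x-r/2,\qquad \psi(v,u)=r/2-x .
\]
Thus $\psi$ is antisymmetric, and $|\psi|\le r/2-1=1+\delta$.

\begin{lemma}\label{sum}
For every vertex set $S$, the sum of $\psi(u,v)$ over the edges $uv$ with $u\in S$ and $v\notin S$ equals $(2+\delta)\beta(S)$.
\end{lemma}
\begin{proof}
If $S=\{u\}$, the flow values cancel by conservation at $u$, leaving $(r/2)\beta(u)$. Add these identities over $u\in S$. The edges inside $S$ cancel by antisymmetry.
\end{proof}

Since flow values are positive, a vertex $v$ of degree $3$ is neither a source nor a sink, so $\beta(v)=\pm1$. Call it \emph{white} if $\beta(v)=1$ and \emph{black} otherwise. Reversing all edges gives another $r$-flow, which has $\psi$ negated and the colours exchanged. Part (iii) of the next lemma is well known \cite{emt,gmm,lukotka}.

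\begin{lemma}\label{local}
Let $v$ be a white vertex and $u$ a neighbour of $v$.
\begin{itemize}
\item[(i)] We have $-\delta\le\psi(v,u)\le1+\delta$.
\item[(ii)] If $v$ has a white neighbour $w\ne u$, then $1-\delta\le\psi(v,u)\le1+\delta$.
\item[(iii)] The vertex $v$ has at most one white neighbour.
\end{itemize}
The same holds with black in place of white and $-\psi$ in place of $\psi$.
\end{lemma}
\begin{proof}
The three values $\psi(v,\cdot)$ sum to $2+\delta$ and each is at most $1+\delta$. This gives (i). If $w$ is a white neighbour of $v$, then (i) applied at $w$ gives $\psi(v,w)\le\delta$. Hence $\psi(v,u)\ge(2+\delta)-\delta-(1+\delta)=1-\delta$, which is (ii). If $u$ were white as well, we would have $1-\delta\le\psi(v,u)\le\delta$, contrary to $\delta<1/2$. For black vertices, reverse all edges.
\end{proof}

\section{The proof}

Every $r$-flow on $G_{2k+1}$ induces one on $H_{2k+1}$, so $\phi(H_{2k+1})\le\phi(G_{2k+1})$. It therefore suffices to prove the lower bound for $H_{2k+1}$ and the upper bound for $G_{2k+1}$.

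\medskip
\noindent\textbf{The lower bound.}
Fix a $(4+\epsilon)$-flow on $H_{2k+1}$ with $0\le\epsilon<1$. We must show that $\epsilon\ge1/(k+1)$. This also covers $r<4$, as an $r$-flow is then a $4$-flow.

A \emph{block} is a set $B=\{a_i,b_i,c_i,d_i,e_i,f_i,g_i\}$. We first study one block and omit the index $i$. Five edges leave $B$, one at each of $a,f,b,g,d$. For such a vertex $v$ write $\psi_v=\psi(v,v')$, where $v'$ is its neighbour outside $B$. Put
\[
L=\psi_a+\psi_f,\qquad R=\psi_b+\psi_g .
\]
Lemma~\ref{sum} gives
\begin{equation}\label{block}
L+R+\psi_d=(2+\delta)\beta(B).
\end{equation}

\begin{claim}\label{below}
We have $\beta(B)=\pm1$ and $|L+R|\ge1$.
\end{claim}
\begin{proof}
The number $\beta(B)$ is odd because $|B|=7$. The left side of \eqref{block} has absolute value at most $5(1+\delta)<3(2+\delta)$, so $\beta(B)=\pm1$. Hence $|L+R|\ge(2+\delta)-(1+\delta)=1$.
\end{proof}

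\begin{claim}\label{above}
At least one of $|L|\le\epsilon$, \ $|R|\le\epsilon$, \ and $|L|+|R|\le1+\epsilon$ holds.
\end{claim}
\begin{proof}
The statement is unchanged by exchanging the colours, so assume that $d$ is white. It is also unchanged by the automorphism $(a\,b)(c\,e)(f\,g)$ of the block, which swaps $L$ and $R$. By Lemma~\ref{local}(iii), no path on three vertices is monochromatic.

\smallskip
\emph{Case 1: $c$ or $e$ is white.} By symmetry let $c$ be white. The paths $cde$, $dcb$, $dcf$ force $e,b,f$ to be black, and then the paths $bae$, $fge$ force $a,g$ to be white. So $\beta(B)=1$. Lemma~\ref{local}(ii) gives $1-\delta\le\psi_d\le1+\delta$, and \eqref{block} yields
\[
1\le L+R\le1+\epsilon .
\]
If $L,R\ge0$, we are done. Each of $\{a,f\}$ and $\{b,g\}$ contains a black vertex, so by Lemma~\ref{local}(i) both $L$ and $R$ are at most $(1+\delta)+\delta=1+\epsilon$. As $L+R\ge1$, both are at least $-\epsilon$. Thus if one of them is negative, its absolute value is at most $\epsilon$.

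\smallskip
\emph{Case 2: $c$ and $e$ are black.} The sets $\{a,f\}$ and $\{b,g\}$ cannot both contain a black vertex, since one of the paths $abc$, $aeg$, $fcb$, $fge$ would then be black. By symmetry let $b$ and $g$ be white. Then $a$ and $f$ are not both white, as $\beta(B)\ne3$.

Suppose that $a$ and $f$ have different colours. Each of them has a neighbour of each colour in $B$: $a$ has $b$ and $e$, while $f$ has $g$ and $c$. By Lemma~\ref{local}(ii), one of $\psi_a,\psi_f$ is within $\delta$ of $1$ and the other is within $\delta$ of $-1$. So $|L|\le\epsilon$.

Suppose that $a$ and $f$ are both black, so that $\beta(B)=-1$. Lemma~\ref{local}(i) at the white vertices $b,g,d$ gives $R\ge-\epsilon$ and $\psi_d\ge-\delta$. By \eqref{block},
\[
R=-(2+\delta)-L-\psi_d\le-(2+\delta)+2(1+\delta)+\delta=\epsilon .
\]
So $|R|\le\epsilon$.
\end{proof}

Now restore the indices. Antisymmetry of $\psi$ gives $R_i=-L_{i+1}$, so Claim~\ref{below} says that $|L_i-L_{i+1}|\ge1$. Put $t_i=\min\{|L_i|,1\}$. Claims~\ref{below} and~\ref{above} give, respectively, the two inequalities
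\begin{equation}\label{pair}
1\le t_i+t_{i+1}\le1+\epsilon\qquad(i\in\mathbb{Z}_{2k+1}).
\end{equation}
If $|L_i|<1$ for all $i$, then $|L_i-L_{i+1}|\ge1$ forces $L_iL_{i+1}<0$ for all $i$. This is impossible because $2k+1$ is odd. After shifting the indices we may therefore assume that $t_0=t_{2k+1}=1$. By \eqref{pair},
\[
2=t_0+t_{2k+1}=\sum_{i=0}^{2k}(-1)^i(t_i+t_{i+1})\le(k+1)(1+\epsilon)-k=1+(k+1)\epsilon .
\]
Hence $\epsilon\ge1/(k+1)$, as required.

\medskip
\noindent\textbf{The upper bound.}
As in \cite{gmm}, we repeat a pattern of period two and treat a few blocks separately. Let $\epsilon=1/(k+1)$. For each $i\in\{0,\dots,2k\}$ put $s=\lceil i/2\rceil\epsilon$ and assign values to the edges of $G_{2k+1}$ as follows.
\[
\begin{array}{l|cccc}
 & i=0 & i\text{ odd} & i\text{ even},\ 0<i<2k & i=2k\\ \hline
b_{i-1}\to a_i & 1 & 3+\epsilon-s & 3+\epsilon & 3+\epsilon\\
f_i\to g_{i-1} & 2+\epsilon & 3+\epsilon & 2+\epsilon+s & 3\\
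h_{i-1}\to h_i & 3+\epsilon & 2+s & 1+s & 2-\epsilon\\ \hline
a_i\to b_i & 2 & 2+\epsilon-s & 2-s & 2\\
a_i\to e_i & -1 & 1 & 1+\epsilon+s & 1+\epsilon\\
c_i\to b_i & 1 & 1+s & 1 & -1\\
c_i\to f_i & 1 & 2-s & 1 & 2\\
g_i\to f_i & 1+\epsilon & 1+\epsilon+s & 1+\epsilon+s & 1\\
g_i\to e_i & 2 & 1 & 2-s & 1+\epsilon\\
e_i\to d_i & 1 & 2 & 3+\epsilon & 2+2\epsilon\\
d_i\to c_i & 2 & 3 & 2 & 1\\
h_i\to d_i & 1 & 1 & -1-\epsilon & -1-2\epsilon\\ \hline
b_i\to a_{i+1} & 3 & 3+\epsilon & 3-s & 1\\
f_{i+1}\to g_i & 3+\epsilon & 2+\epsilon+s & 3+\epsilon & 2+\epsilon\\
h_i\to h_{i+1} & 2+\epsilon & 1+s & 2+\epsilon+s & 3+\epsilon
\end{array}
\]
The last three values for $i$ agree with the first three for $i+1$ (modulo $2k+1$), so the assignment is well defined. Here we use that $s=\epsilon$ for $i=1$, that $s$ grows by $\epsilon$ on passing from an even index to the next odd one, and that $s=k\epsilon=1-\epsilon$ for $i=2k-1$. In each column, inflow equals outflow at all of $a_i,\dots,h_i$. We have $\epsilon\le1/2$, and $\epsilon\le s\le1-\epsilon$ in the two middle columns, so every entry has absolute value in $[1,3+\epsilon]$. Reversing the edges with negative entries, and negating those entries, gives a $(4+\epsilon)$-flow on $G_{2k+1}$. This completes the proof of Theorem~\ref{main}. \qed

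\end{document}
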